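# Scaling Laws for the Response of Watersheds to Perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the laws that govern how the watershed of an uncorrelated landscape responds to a local perturbation. For independent heights on the bonds of the square lattice, we prove matching upper and lower bounds for three distributions: the displaced area, the distance between outlets, and the area at bounded outlet distance. Each tail is the box-counting function of the watershed times a factor from critical percolation, uniformly in the system size and the perturbation strength. With the standard percolation exponents, the three response exponents become $\beta=d_f/2+5/8$, $\rho=d_f+5/4$ and $\alpha=d_f/2+11/6$, where $d_f$ is the fractal dimension of the watershed. These values exceed the published fits. An exact identity gives the dependence on the strength.

---

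A watershed decides which sea receives the rain falling on a given spot, and a single landslide can redraw it by diverting a river [1]. Fehr *et al.* [2] quantified this sensitivity by raising one point of a landscape at a time. They recorded the area $A$ that changes basin and the distance $R$ between its old and new outlets, and found $P(A)\sim A^{-\beta}$, $P(R)\sim R^{-\rho}$ and $P(A|R)\sim A^{-\alpha}$. For uncorrelated landscapes their fits gave $\beta=1.16\pm0.03$, $\rho=2.21\pm0.01$ and $\alpha=2.23\pm0.03$. They argued that $\rho=2\beta$, and obtained $\alpha\approx2.266$ from a measured exponent of invasion percolation. Later work retained these values [3,4] and determined the fractal dimension of the watershed as $d_f=1.2168\pm0.0005$ [5]. To our knowledge, none of the three laws has been derived. Are the exponents independent quantities, or does the geometry of the unperturbed watershed already fix them?

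In this Letter we show that it fixes all three. Each stretch of watershed of size $r$ can be displaced on that scale by about $r^{3/4}$ different perturbations, which is the number of red bonds of critical percolation [6]. A crossover from red bonds to the watershed was observed numerically for ranked surfaces [7]. The obstacle to a proof is that the position of the watershed depends on the whole landscape. We overcome it by showing that, on average over positions, the passage of the watershed through a box increases the probability of an event in that box by at most a constant factor.

Our landscape has sites $\{0,\dots,L\}^2$, and its top and bottom rows are sinks. Every bond $e$ not contained in these rows has an independent height $h_e$, uniform on $[0,1]$, representing the pass between two cells. This is the bond model of Ref. [7], whereas Ref. [2] placed the heights on sites. Water advances from a site by invasion percolation until it reaches a sink, and we call the resulting path its *river*. The rivers form the minimal spanning tree $F$ of the graph with all sinks identified. The watershed $W$ is the set of bonds joining the two basins, and its dual is a simple path between the lateral sides.

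For $e\in F$, let $D_e$ be the set of sites that drain through $e$, and $\partial D_e$ the set of bonds leaving $D_e$. We use the classical properties of $F$ [8]:

- A bond is outside $F$ exactly when lower bonds join its ends. Hence deleting bonds never removes another bond from $F$.
- Every $e\in F$ is the lowest bond of $\partial D_e$. Equivalently, every bond outside $F$ is higher than the tree path between its ends. Either property characterizes $F$.
- A site joined to a sink below level $p$ has its river below $p$.

Now raise $h_e$ by $\Delta$. The tree changes only if $e\in F$ and $e$ overtakes the lowest other bond $f$ of $\partial D_e$, which then replaces it. If $f\in W$, the set $D=D_e$ changes basin, and we call the perturbation *effective*. Its area is $A=|D|$, and $R$ is the distance between the midpoints of the outlets $e$ and $f$, in the maximum norm. We write $N_\Delta$ for the mean number of effective bonds, and $N_\Delta(X)$ for the mean number with a property $X$ of $(D,e,f)$.

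Let $\Lambda_r(x)$ be the square box of radius $r$ around $x$, and set
$$V(r)=\sum_x\mathbb P\big(\text{both basins meet }\Lambda_r(x)\big),\qquad B(r)=V(r)/r^2 ,$$
with $x$ running over the landscape. Up to constants, $B(r)$ is the mean number of boxes of size $r$ needed to cover $W$, and $B(1)$ is the mean mass $M=\mathbb E|W|$. Since $W$ is connected and spans the system,
$$V(s)\le C\,(s/r)\,V(r)\quad(s\ge r),\qquad V(r)\ge cLr\quad(r\le L).\tag{1}$$
Throughout, $c$ and $C$ are positive constants independent of $L$, $r$ and $\Delta$, and $\asymp$ means equality up to such constants. The annulus $(t,s)$ consists of the bonds of $\Lambda_s$ not in $\Lambda_t$. Let $\pi_j(t,s)$ be the probability that it is crossed by $j$ arms, alternately open and dual closed, in critical bond percolation. We put $\pi_j(t,s)=1$ for $t\ge s$, $\pi_j(s)=\pi_j(1,s)$, and $n(s)=s^2\pi_4(s)$.

Our main result is that, for all $1\le r\le cL$ and $0<\Delta\le1$,
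$$N_\Delta\asymp\Delta M,\qquad N_\Delta(A\ge r^2)\asymp N_\Delta(R\ge r)\asymp\Delta\,n(r)\,B(r).\tag{2}$$
Moreover, for each fixed $k\ge1$, with constants depending on $k$,
$$N'_\Delta(A\ge r^2,\ R\le k)\asymp\Delta\,\frac{\pi_6(r)}{\pi_4(r)}\,B(r),\tag{3}$$
where the prime omits new outlets within distance $r$ of the border. Neither statement assumes scaling or universality. We prove Eq. (2) below and Eq. (3) in the Supplemental Material.

To read off exponents we use two further inputs. One is the box-counting definition $B(r)/B(1)\sim r^{-d_f}$ of the fractal dimension. The other is $\pi_4(r)\sim r^{-5/4}$ and $\pi_6(r)\sim r^{-35/12}$ [9]. These values were proved on the triangular lattice [10], and we take them over by universality. The tails in Eqs. (2) and (3) then decay as $r^{3/4-d_f}$ and $r^{-5/3-d_f}$, so that
$$\beta=\frac{d_f}{2}+\frac58\approx1.233,\qquad \rho=d_f+\frac54\approx2.467,\qquad \alpha=\frac{d_f}{2}+\frac{11}{6}\approx2.442 .\tag{4}$$
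Exponents are understood through the cumulative distributions. We take $P(R)$ to be the probability per lattice vector of length $R$, which is the convention in which compact areas give $\rho=2\beta$. The density of the length itself has exponent $\rho-1$.

Equation (4) confirms $\rho=2\beta$ and adds the relation $\alpha-\beta=29/24$, which does not involve $d_f$. It also shows that the equality $\alpha=\rho$ suggested in Ref. [2] is only approximate, the difference being $d_f/2-7/12\approx0.025$. Since $d_f\ge1$ by Eq. (1), we have $\rho\ge9/4$ and $\alpha\ge7/3$ whatever the value of $d_f$. This excludes $\rho=2.21$ and $\alpha=2.266$ in our model. If site and bond landscapes share their exponents, the earlier fits, made for $L\le513$, are therefore not asymptotic. We have not tested this by simulation.

We first determine the dependence on the strength $\Delta$. For $f\in W$, let $e_f$ be the highest bond on the two rivers that start at the ends of $f$, and let $m_f<h_f$ be its height. The gap $h_f-m_f$ is the excess studied in Ref. [11]. We claim that, exactly,
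$$N_\Delta(X)=\mathbb E\sum_{f\in W}\frac{\min(\Delta,m_f)}{1-m_f}\,\mathbf 1_X(D_{e_f},e_f,f).\tag{5}$$
To see this, fix two bonds $e,f$, all other heights, and a level $p$, and compare two situations.

- In the first, $h_e<h_f=p$, $e\in F$, $f\in W$, and $f$ is the lowest other bond of $\partial D_e$.
- In the second, $h_e=p<h_f$, $f\in W$, and $e=e_f$.

By the characterization of $F$, moving the free height within its range changes neither the tree nor the situation. Both situations are thus equivalent to the one in which $e$ is ranked immediately below $f$ at level $p$, with $e$ on a river of $f\in W$. In the first, the values of $h_e$ for which $e$ is effective have measure $\min(\Delta,p)$. In the second, $h_f$ ranges over an interval of length $1-p$. Integrating over $p$ and summing over $e,f$ gives Eq. (5). The argument also shows that, given $f\in W$ and all other heights, $h_f$ is uniform on $(m_f,1)$.

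If $\Delta\le\Delta_0<1/2$, then $m_f<\Delta$ requires a subcritical path of diameter about $L/2$. Hence $N_\Delta(X)/\Delta$ is independent of $\Delta$ in this range, up to an error exponentially small in $L$. The entire law of $(D,e,f)$ is then independent of the strength to the same accuracy. In particular, $N_\Delta$ has no quadratic term of the kind obtained in Ref. [2] from uniformly distributed outlet heights.

Next we collect the percolation estimates that we need. Define the window
$$I_\ell=[p_-,p_+]=\Big[\tfrac12-\tfrac1{n(\ell)},\ \tfrac12+\tfrac1{n(\ell)}\Big]\cap[0,1].$$
A dual bond has the height of the bond it crosses. For a window $I$, by *$I$-arms* we mean disjoint, non-crossing arms that alternate between open ones (paths with heights $\le p_+$) and closed ones (dual paths with heights $\ge p_-$). The following facts are known for bond percolation on the square lattice.

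(i) For $j=4,6$ and $t\le s\le u$, $\pi_j(t,u)\asymp\pi_j(t,s)\pi_j(s,u)$ [12,13]. For some $\eta>0$ [13,14],
$$c(t/s)^{2-\eta}\le\pi_4(t,s)\le C(t/s)^{1+\eta},\qquad c(t/s)^C\le\pi_6(t,s)\le C(t/s)^2 .\tag{6}$$

(ii) For $s\ge\ell$, the probability that $\Lambda_{10s}$ contains a path below $p_-$, or a dual path above $p_+$, of diameter $s$ is at most $Ce^{-cs/\ell}$ [12,13].

(iii) For $s\le K\ell$, the probability that $j$ $I_\ell$-arms cross $(t,s)$ is at most $C_K\pi_j(t,s)$ [15,16].

A $p$-cluster is a component of the bonds lower than $p$. By planar duality, open crossings in distinct clusters of an annulus are separated by closed crossings, and conversely. We extend the heights independently to the whole plane, so that arm events are defined everywhere.

In the spirit of Járai's analysis of invasion percolation [17], we let the landscape select the window. Given $\Lambda_s$, let $\ell$ be the largest of $s,s/2,s/4,\dots$ such that the shell $(s,2s)$ is crossed neither by a path below $p_-$ nor by a dual path above $p_+$. We call $I_\ell$ the *local window* of $\Lambda_s$. It is independent of the bonds of $\Lambda_s$, and by (ii), $\mathbb P(\ell=2^{-i}s)\le Ce^{-c2^i}$.

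Let $E_j(t,s)$ be the event that $j$ arms for the local window cross $(t,s)$. Let $E^+(t,s)$ be the event that two such arms, one open and one closed, cross inside a given open half-plane bounded by a lattice line through the center. Both events depend only on the annulus $(t,2s)$, and
$$\mathbb P(E_j(t,s))\le C\pi_j(t,s),\qquad \mathbb P(E^+(t,s))\le C\pi_4(t,s)^{1/2}.\tag{7}$$
The first bound follows by summing $Ce^{-c2^i}\pi_j(t,2^{-i}s)$ over $i$, using (iii) and (i). For the second, fix the window. The two possible orders of the arms are equally likely, and two independent copies with the same cyclic order in opposite half-planes give four alternating arms. The probability is thus at most twice the square root of the four-arm probability, and we sum over $i$ as before.

For $L\ge10s$, the local window $[p_-,p_+]$ of $\Lambda_s$ controls the relevant heights in two ways.

(I) *If $f\in W$ lies in $\Lambda_s$, then $h_f>m_f\ge p_-$.* Indeed, one of the rivers of $f$ crosses the shell.

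(II) *If $g\in F$, $\partial D_g$ has a bond in $\Lambda_s$, and $D_g\not\subset\Lambda_{2s}$, then $h_g\le p_+$.* Indeed, $D_g$ and its complement are connected once the sinks are identified. The dual of $\partial D_g$ is therefore a simple cycle, if the exterior of each lateral side counts as one face. In the plane it is a circuit around $D_g$, an arc cutting off $D_g$ along a lateral side, or two paths between the lateral sides. In each case it crosses the shell, and its heights are at least $h_g$.

We now separate the watershed from the contents of a box. Let $H_r(x)$ be the event that both basins meet $\Lambda_r(x)$ after the bonds of this box have been deleted. This event is independent of the box. The part of a river after its last visit to a box survives the deletion of that box. Hence $H_r(x)$ holds whenever both basins meet $\Lambda_r(x)$, and $H_r(x)\subset H_s(x)$ for $s\ge r$. The key estimate is a converse on average:
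$$U(r):=\sum_x\mathbb P(H_r(x))\le C\,V(r).\tag{8}$$
It rests on the following observation, valid when $\Lambda_{2s}$ avoids the border.

(III) *Suppose a bond $g$ of height $q$, not in $\Lambda_{2s}$, belongs to the tree when $\Lambda_t$ is deleted, but not to $F$. Then two distinct $q$-clusters of the annulus $(t,2s)$ cross it and are joined below $q$ inside $\Lambda_{2s}$.* Indeed, a path below $q$ joins the ends of $g$, and no such path avoids the bonds of $\Lambda_t$. Some passage of this path through $\Lambda_{2s}$ thus has its entry and exit in different $q$-clusters of the annulus. Both clusters reach $\Lambda_t$.

In the situation of (III), four arms at level $q$ cross $(t,2s)$. So $q$ lies in the local window and $E_4(t,s)$ holds. Now assume $H_t(x)$, and consider its two rivers after their last visits to $\Lambda_{2s}(x)$. Either both parts belong to $F$, so that both basins meet $\Lambda_{2s}(x)$, or the independent events $E_4(t,s)$ and $H_{2s}(x)$ both occur. At most $CLs$ sites lie within $2s$ of the border. Summing over $x$ with $2s=Jt$, and using Eqs. (1), (6) and (7), we obtain
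$$U(t)\le C\,V(Jt)+C J^{-1-\eta}\,U(Jt).$$
This holds trivially for $Jt>L$. Since $U\le(L+1)^2$, iteration and Eq. (1) give
$$U(t)\le CJ\,V(t)\sum_{i\ge0}(CJ^{-\eta})^i .$$
The series converges for a large fixed $J$, which proves Eq. (8). As in Ref. [14], what matters is that the four-arm exponent exceeds one.

For the upper bounds in Eq. (2), take $f\in W$ with an endpoint $x$, and write $D=D_{e_f}$. A unit square of the landscape containing $f$ contains a second bond of $\partial D$. Therefore $m_f\le Y_x$, the second largest height in $\Lambda_1(x)$, and $\mathbb E(1-Y_x)^{-1}<\infty$. Equations (5) and (8) give $N_\Delta\le C\Delta U(1)\le C\Delta M$.

Suppose now that $\operatorname{diam}D\ge10r$. Let $z$ be a site outside the landscape nearest to $x$, at distance $d$.

If $d\ge3r$, then by (I) and (II) the two rivers of $f$ and the two halves of $W$ realize $E_4(1,r)$ around $x$. This event, $Y_x$ and $H_{2r}(x)$ are independent. Such bonds therefore contribute at most $C\Delta\pi_4(r)U(2r)$ to Eq. (5).

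If $d<3r$, the same argument gives $E_4(1,d/3)$ around $x$. In addition, a long river and a long half of $W$ give $E^+(2d,r)$ around $z$. Events with an empty annulus are omitted. The two events and $Y_x$ are independent, so these bonds contribute at most
$$C\Delta L\sum_{d<3r}\pi_4(d)\,\pi_4(d,r)^{1/2}\le C\Delta L\,\pi_4(r)\sum_{d<3r}(r/d)^{1-\eta/2}\le C\Delta Lr\,\pi_4(r).$$

By Eqs. (1) and (8), both contributions are at most $C\Delta\pi_4(r)V(r)=C\Delta n(r)B(r)$. Each of $A\ge r^2$ and $R\ge r$ implies $\operatorname{diam}D\ge r-1$. The upper bounds follow on changing $r$ by a constant factor, with bounded $r$ covered by the bound on $N_\Delta$.

For the lower bounds we find, in a typical box on the watershed, one bond with a large displacement and a small gap $h_f-m_f$. Let $s=r/\theta\le L/100$, $b=\delta s$ and $I=I_{s/K}=[p_-,p_+]$. We choose first $K$ large, then $\delta$ small, then $\theta$ small. Call a bond *critical* if its height lies in $I$ and four $I$-arms run from it to distance $s$. The mean number of critical bonds in $\Lambda_{2s}$ is at most $C_Ks^2|I|\pi_4(s)\le C_K$. Call a site $z$ *regular* if three conditions hold.

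(a) $\Lambda_{5s}(z)$ contains no path below $p_-$ and no dual path above $p_+$ of diameter $s/2$.

(b) No critical bond in $\Lambda_{2s}(z)$ has, at a distance $d\le b$, another bond with height in $I$ and four $I$-arms to distance $d/3$.

(c) Fewer than $b/(10r)$ points of $r\mathbb Z^2\cap\Lambda_{3s}(z)$ have four $I$-arms across the annulus $(3r,b/4)$ around them.

By (ii), condition (a) fails with probability at most $Ce^{-cK}$. By (iii) and (i), the mean number of pairs violating (b) is at most
$$C_Ks^2|I|^2\sum_{d\le b}d\,\pi_4(d)^2\pi_4(d,s)\le C_K\,n(b)/n(s)\le C_K\delta^\eta .$$
The mean number of points in (c) is at most $C_{K,\delta}(s/r)^{1-\eta}$, so (c) fails with probability at most $C_{K,\delta}\theta^\eta$. Regularity depends only on $\Lambda_{5s}(z)$, and its failure probability $\epsilon$ can thus be made as small as we wish.

Suppose that $z$ is regular, that $\Lambda_{5s}(z)$ avoids the border, and that both basins meet $\Lambda_s(z)$. By (a), every $g\in W$ in $\Lambda_{4s}(z)$ has $h_g>m_g\ge p_-$, and some $f\in W$ in $\Lambda_{2s}(z)$ has $h_f\le p_+$. Its rivers and the halves of $W$ make $f$ critical.

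Let $e=e_f$ and $D=D_e$, and let $\Pi$ be the path from sink to sink formed by $f$ and its rivers. The dual cycle of $\partial D$ crosses $\Pi$ only at $e$ and $f$. These bonds split it into two arcs $\Gamma_1,\Gamma_2$ on opposite sides of $\Pi$. The heights on $\Pi$ are at most $p_+$, and those on the arcs are at least $h_e=m_f\in I$. If $R\le b$, then $\Pi,\Gamma_1,\Gamma_2$ give four $I$-arms around $e$, contradicting (b). Hence $R>b\ge r$.

Assume now that $A<r^2$. Consider the square ring of radius $i$ around an end of $f$, where $b/3\le i\le2b/3$. It separates $f$ from $e$, so $\Gamma_1$ crosses it an odd number of times. Some segment of the ring inside $D$ therefore runs from $\Gamma_1$ to $\Gamma_2$. Every site of this segment is within $r$ of $\partial D$, since $D$ contains no box of radius $r$. One of its sites is thus within $r+1$ of both arcs. Both arcs continue to $f$ and are separated by $\Pi$, so the nearest point of $r\mathbb Z^2$ has four $I$-arms across $(3r,b/4)$. Each such point serves at most $2r$ values of $i$, which contradicts (c). Hence $A\ge r^2$.

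It remains to count these bonds. By the Russo–Seymour–Welsh (RSW) estimates, with probability at least $c$ paths below $1/2$ join each sink row to the square $[L/3,2L/3]^2$, while a dual path above $1/2$ joins the lateral sides. Both basins then meet this square. The sites $z$ for which $\Lambda_{5s}(z)$ avoids the border therefore contribute at least $cLs$ to $V(s)$. The others contribute at most $CLs$, so the former contribute at least $cV(s)$, with $c$ independent of $K,\delta,\theta$.

By independence and Eq. (8), irregular sites contribute at most $\epsilon U(5s)\le C\epsilon V(s)$. We fix the parameters so that this is less than half of $cV(s)$. Each bond is found from at most $Cs^2$ sites, and $B(s)\asymp B(r)$, so
$$\mathbb E\,\#\{f\in W:\ m_f,h_f\in I,\ R\ge r,\ A\ge r^2\}\ge cB(r).\tag{9}$$
Since $h_f$ is conditionally uniform on $(m_f,1)$, the left side is at most
$$|I|\ \mathbb E\sum_{f\in W}\frac{\mathbf 1(m_f\in I,\ R\ge r,\ A\ge r^2)}{1-m_f}.$$
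For small $\theta$ we have $p_-\ge1/4$, so $\min(\Delta,m_f)\ge\Delta/4$. Also $|I|\asymp1/n(r)$. Equation (5) now gives
$$N_\Delta(A\ge r^2,\ R\ge r)\ge c\Delta\,n(r)B(r).$$
The case $r=1$ gives $N_\Delta\ge c\Delta M$, and Eq. (2) is proved.

Summing the tail in Eq. (2) yields the mean area. Since $B(r)\le CL^2/r^2$ and $n(r)\le C(r/L)^\eta n(L)$, the sum is dominated by $r\asymp L$, and
$$\langle A\rangle\asymp L^4\pi_4(L)/M\sim L^{11/4-d_f}.\tag{10}$$
This equals $L^{4-2\beta}$, as finite-size scaling requires. It involves only the mass dimension $M\sim L^{d_f}$ measured in Ref. [5], and offers a direct numerical test of Eq. (4).

In summary, we have determined up to constants the three distributions that describe the response of a watershed to local perturbations, together with their exact dependence on the strength. Their exponents reduce to $d_f$ and two exponents of percolation. The proofs cover independent bond heights in two dimensions. They do not compute $d_f$, and they do not treat site heights or correlated landscapes.

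## Supplemental Material

We prove Eq. (3). It suffices to treat large $r$. For bounded $r$, the upper bound follows from $N_\Delta\le C\Delta M$ and the lower bound from monotonicity in $r$. All boxes are centered at a fixed endpoint $x$ of the bond $f=xy$, unless another center is shown.

For the upper bound, let $f\in W$ be counted in Eq. (3) through Eq. (5). Put $e=e_f$, $D=D_e$ and $s=r/20$, and let $I_\ell=[p_-,p_+]$ be the local window of $\Lambda_s$. The set $D$ contains a site $w$ outside $\Lambda_{2s}$. By (I) and (II), $h_e=m_f\in I_\ell$. Three rivers cross the annulus $(k+2,s)$:

- the river of $w$, on its way to $e$;
- its continuation beyond $e$;
- the river from the end of $f$ outside $D$.

Their heights in $\Lambda_s$ are at most $p_+$. For the first this follows from (II), because $w\in D_g$ for each of its bonds $g$. The other two lie below $m_f$.

The three rivers lie respectively in $D$, in the rest of its basin, and in the other basin. They are therefore separated by bonds of $\partial D\cup W$, whose heights in $\Lambda_s$ are at least $p_-$. Hence $E_6(k+2,s)$ holds.

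Given $\ell$, the requirement that a bond of $\Lambda_{k+2}$ have its height in $I_\ell$, together with the weight $(1-m_f)^{-1}$, contributes a factor at most $C_k/n(\ell)$. Indeed, if $p_+\le3/4$ the weight is at most $4$. Otherwise $n(\ell)<4$, and we bound the weight by $(1-Y_x)^{-1}$. This factor, the arms and $H_{2s}(x)$ involve disjoint sets of bonds. Equations (5) and (8) bound the count by
$$C_k\Delta\,U(2s)\sum_ie^{-c2^i}\,\frac{\pi_6(k+2,2^{-i}s)}{n(2^{-i}s)}\le C_k\Delta\,\frac{\pi_6(r)}{\pi_4(r)}\,B(r).$$

For the lower bound, we replace the four arms around the bond $f$ found above by six, and check that $f$ stays on the watershed. Keep $K$, $\delta$, $I=I_{s/K}$ and conditions (a) and (b). Take scales
$$t=1000r\ \ll\ u\ \ll\ v=\delta s/4,$$
with large fixed ratios, so that again $s\asymp r$.

We use Kesten's separation of arms ([12]; [13], Secs. 4 and 6), which holds uniformly for $p\in I$ on these scales. Arms are *well separated* if their ends are a fixed fraction of the radius apart and carry fences through which they can be extended. Two statements are needed. First, for $j=4,6$, the probability of $j$ arms at level $p$ is comparable to $\pi_j$, also when they must be well separated with prescribed landing zones. Second, for each $\gamma>0$ and a small enough fraction, there is an event $S_p$ of probability at least $1-\gamma$, depending on the annulus $(t/4,t)$, on which arms at level $p$ across $(t/2,t)$ can be made well separated at their inner ends.

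We replace (c) in the definition of regularity by the following condition.

(d) Around every critical bond $f$ in $\Lambda_{2s}(z)$, the events $E_6(t,u)$ and $E_6(2u,v)$ fail, and $S_{h_f}$ holds.

Splitting the four arms of $f$ at the relevant annulus and using Eqs. (6) and (7), we find that the mean number of violations is at most
$$C_K\big[(t/u)^\eta+(u/v)^\eta+\gamma\big].$$
This is as small as we wish, so the counting that led to Eq. (9) still applies.

Define two events that do not involve $h_f$.

- $\mathrm{Piv}_p$: without using $f$, the sites $x$ and $y$ are joined below $p$ to the boundary of $\Lambda_{2v}$, but not to each other inside $\Lambda_{2v}$.
- $G_p$: both $E_6(t,u)$ and $E_6(2u,v)$ fail. Moreover, after deletion of $\Lambda_t$, two rivers below $p$ start from $\Lambda_t$ in different $p$-clusters of the annulus $(t,2v)$ and end in opposite sink rows.

The event $G_p$ depends only on the bonds outside $\Lambda_t$.

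For the bond $f$ found in a regular box, (b) excludes any other watershed bond of height at most $p_+$ in $\Lambda_{2v}$, since that bond would also have four $I$-arms. So no $p$-cluster of $\Lambda_{2v}$ meets both basins, where $p=h_f$. Thus $\mathrm{Piv}_p$ holds. The rivers of $x$ and $y$, after their last visits to $\Lambda_t$, show that $G_p$ holds too. Consequently
$$\sum_f\int_I\mathbb P(G_p\cap S_p\cap\mathrm{Piv}_p)\,dp\ge cB(r),\tag{S1}$$
where the sum runs over bonds at distance at least $2s$ from the border.

Conversely, *$G_p$, $\mathrm{Piv}_p$ and $h_f=p$ together imply $f\in W$.* We check this in three steps.

First, four arms at level $p$ cross $(t,2v)$, so $p$ lies in the local windows of $\Lambda_u$ and $\Lambda_v$. Since $E_6(t,u)$ fails, exactly two $p$-clusters cross $(t,2v)$. One is joined to $x$ and the other to $y$, and each contains the start of one river of $G_p$. The rivers of $x$ and $y$ therefore lie below $p$.

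Second, the two rivers of $G_p$ belong to $F$ after their last visits to $\Lambda_{2u}$. Otherwise (III) gives a level $q<p$ and two crossing $q$-clusters of $(t,2u)$ inside a single $p$-cluster of $\Lambda_{2v}$. The $p$-cluster of $x$ or of $y$ is a different one and supplies a third open arm. The closed arms between these three have heights at least $q$, and $q$ lies in the local window of $\Lambda_u$. This would give $E_6(t,u)$.

Third, each basin now contains a crossing of $(2u,v)$ below $p$. Suppose that $x$ and $y$ were in the same basin. Take the first crossings of this annulus by their rivers, and a crossing in the other basin. These lie in three distinct clusters when we close $W$ and all bonds of height at least $p$. By (I) this gives $E_6(2u,v)$, a contradiction. Hence $f\in W$.

Let $T_p$ be the event that $\mathrm{Piv}_p$ holds and that the bond $e$ at $x$ opposite to $f$ is lower than $p$, with the following additional property. Without $e$ and $f$, the $p$-cluster $\mathcal C$ of $x$ stays inside $\Lambda_{t/4}$ and contains a circuit surrounding at least $r^2$ sites. Let $Z_p$ be the probability that $G_p\cap S_p$ holds and four arms at level $p$ cross $(t/2,2v)$. Then
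$$\mathbb P(G_p\cap S_p\cap\mathrm{Piv}_p)\le C\pi_4(t)Z_p,\qquad \mathbb P(G_p\cap T_p)\ge c\,\pi_6(t)Z_p.\tag{S2}$$
The first inequality follows from the independence of the four arms inside $\Lambda_{t/4}$.

For the second, condition on the bonds outside $\Lambda_t$. This decides $G_p$ and leaves a product measure inside. On $S_p$ the four outer arms can be taken well separated, and fixing their landing zones among boundedly many choices costs a constant factor.

Independently, six well-separated arms run from a bounded neighborhood of $x$ to distance $t/8$ with probability at least $c\pi_6(t)$. By changing boundedly many bonds, we let the three open arms start from $x$ through $e$, from $x$ through a third bond, and from $y$. The fourth bond at $x$ is closed.

We now use boundedly many RSW crossings in disjoint corridors. We end the middle open arm in a circuit around $r^2$ sites, and join its two neighboring closed arms around that circuit. We connect the other two open arms, and the closed arms issuing from the two sides of $f$, to the four outer arms. By the generalized FKG inequality [12,13], these connections cost a constant factor. They produce $T_p$, which proves Eq. (S2).

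On $G_p\cap T_p$ with $h_f=p$, we have $f\in W$. Every site of $\mathcal C$ has its river below $p$ and must therefore drain through $e$. So must every site enclosed by the circuit, and thus $|D_e|\ge r^2$.

Finally, $f$ is the lowest other bond of $\partial D_e$. A lower one would lie outside $F$, so its end in $D_e$ would be joined to $x$ by a tree path below $p$. Both its ends would then belong to $\mathcal C\subset D_e$, which is impossible. Hence $e$ is effective for $\Delta=1$, with $A\ge r^2$ and $R=1$.

Equation (5) gives $N'_\Delta\ge\Delta N'_1$, because $\min(\Delta,m)\ge\Delta m$. Combining Eqs. (S1) and (S2),
$$N'_\Delta(A\ge r^2,\ R\le k)\ \ge\ \Delta\sum_f\int_I\mathbb P(G_p\cap T_p)\,dp\ \ge\ c\Delta\,\frac{\pi_6(r)}{\pi_4(r)}\,B(r).$$
This completes the proof of Eq. (3).

---

[1] P. Bishop, Prog. Phys. Geogr. **19**, 449 (1995).

[2] E. Fehr, D. Kadau, J. S. Andrade Jr., and H. J. Herrmann, Phys. Rev. Lett. **106**, 048501 (2011).

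[3] E. Fehr, D. Kadau, N. A. M. Araújo, J. S. Andrade Jr., and H. J. Herrmann, Phys. Rev. E **84**, 036116 (2011).

[4] N. A. M. Araújo, K. J. Schrenk, H. J. Herrmann, and J. S. Andrade Jr., Front. Phys. **3**, 5 (2015).

[5] E. Fehr *et al.*, Phys. Rev. E **86**, 011117 (2012).

[6] A. Coniglio, J. Phys. A **15**, 3829 (1982).

[7] K. J. Schrenk, N. A. M. Araújo, J. S. Andrade Jr., and H. J. Herrmann, Sci. Rep. **2**, 348 (2012).

[8] R. E. Tarjan, Inf. Process. Lett. **14**, 30 (1982); R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 11.

[9] H. Saleur and B. Duplantier, Phys. Rev. Lett. **58**, 2325 (1987); M. Aizenman, B. Duplantier, and A. Aharony, Phys. Rev. Lett. **83**, 1359 (1999).

[10] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[11] D. Aldous, C. Bordenave, and M. Lelarge, Ann. Inst. H. Poincaré Probab. Stat. **44**, 962 (2008).

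[12] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[13] P. Nolin, Electron. J. Probab. **13**, 1562 (2008); see Sec. 8 for lattices other than the triangular one.

[14] O. Schramm and S. Smirnov, Ann. Probab. **39**, 1768 (2011), with Appendix B by C. Garban.

[15] M. Damron, A. Sapozhnikov, and B. Vágvölgyi, Ann. Probab. **37**, 2297 (2009), Lemma 6.3.

[16] C. Garban, G. Pete, and O. Schramm, Ann. Probab. **46**, 3501 (2018), Proposition 1.3.

[17] A. A. Járai, Commun. Math. Phys. **236**, 311 (2003).
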